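\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\roman*),itemsep=0pt}
\setlist[itemize,1]{label=-,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1}:}

\title{A Short Proof for Directed Treewidth One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiederrecht characterised the strongly connected digraphs of directed treewidth one in two
ways: their cycle hypergraphs are hypertrees, and they exclude the bidirected cycles and one
further digraph, $A_4$, as butterfly minors. We give a short proof of this theorem from the
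definitions. It needs neither a tight cut decomposition nor a catalogue of small digraphs, and
it obtains the directed tree decomposition and the hypertree from one and the same tree.

\noindent\textbf{Keywords:} directed treewidth, butterfly minor, hypertree, Helly property
\end{abstract}

\section{Introduction}

A connected graph without a cycle has a leaf, and by removing leaves one at a time we can
reduce it to a single vertex. This observation is all that is needed to describe the graphs of
treewidth one. For the \emph{directed treewidth} of Johnson et al.~\cite{JRST} the same
question is harder. Digraphs of width one can be dense, and the parameter is in general not
monotone under butterfly minors~\cite{Adler}.

Evans and Safari~\cite{ES} proved a min-max theorem for width one and gave a quadratic
recognition algorithm. Wiederrecht~\cite{W} determined the forbidden butterfly minors and showed
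that width one is equivalent to the directed cycles forming a hypertree. His is the only proof
of this theorem that we know of, and later work on strongly $2$-connected digraphs quotes its
central step~\cite{HKPRSW}. That step is modelled on a theorem of McCuaig~\cite{McC} about
braces. It is an induction with eight cases, based on a list of the strongly connected digraphs
on three vertices and a list of seven induced subgraphs. The theorem is then deduced by means
of havens, a decomposition along a maximal laminar family of tight separations, and a further
induction for the hypertree.

\paragraph{Contribution}
We prove the whole of Wiederrecht's characterisation, Theorem~\ref{thm:main} below, along the
lines of the undirected argument. The part of a leaf is played by a vertex of in-degree or
out-degree one. There are three simplifications.
\begin{itemize}
\item In a minimal digraph with at most one such vertex, every edge that is not in a digon
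forces another such edge in front of it. Applying this rule three times produces $A_4$. This
replaces both lists and the case analysis built on them.
\item Contracting vertices of in-degree or out-degree one, one at a time, yields a single tree
which is both a directed tree decomposition and a host tree for the cycles. No decomposition
along separations is needed.
\item One obstruction rules out both width one and being a hypertree: three strongly connected
sets that meet pairwise but have no common vertex.
\end{itemize}

Several ingredients are not new. Allowing one exceptional vertex in the induction, and the
reductions used in Claims~1--3 of Theorem~\ref{thm:thick}, are adapted from~\cite{W}. So is the
idea of growing the host tree by leaves, and our obstruction is a coarser form of the closed
chains of cycles used there. We recall the algorithm of~\cite{ES} as also being based on
vertices of in-degree or out-degree one, and we claim no novelty for removing them.
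Lemma~\ref{lem:lift} is in the spirit of the lifting of brambles by Kim et al.~\cite{KHK}, and
the second half of Lemma~\ref{lem:obstruct} is a small instance of the haven argument
of~\cite{JRST}. No result of these papers is used in the proof.

\section{Preliminaries}

Digraphs are finite and have no loops or parallel edges. Paths, walks and cycles in digraphs
are directed. Two edges $(x,y)$ and $(y,x)$ form a \emph{digon}, and an edge that is not in a
digon is \emph{one-way}. A set $A\subseteq V(D)$ is \emph{strongly connected} if the induced
subgraph $D[A]$ is. An \emph{arborescence} is a rooted tree $T$ with all edges directed away
from the root, and $T_t$ is the subtree formed by $t$ and its descendants.

\begin{definition}
A \emph{directed tree decomposition} of a digraph $D$ is a triple $(T,\beta,\gamma)$. Here $T$
is an arborescence, the \emph{bags} $\beta(t)$, $t\in V(T)$, partition $V(D)$ into non-empty
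sets, and every edge $e=(p,t)$ of $T$ has a \emph{guard} $\gamma(e)\subseteq V(D)$. The guard
must meet every walk that starts and ends in $\beta(T_t):=\bigcup_{t'\in V(T_t)}\beta(t')$ and
has a vertex outside this set.

Let $\Gamma(t)$ be the union of $\beta(t)$ and the guards of the edges incident with $t$. The
\emph{width} of the decomposition is $\max_t|\Gamma(t)|-1$, and the \emph{directed treewidth}
$\dtw(D)$ is the least width of a directed tree decomposition of $D$.
\end{definition}

\begin{definition}
The \emph{cycle hypergraph} $\CH(D)$ has vertex set $V(D)$, and its edges are the vertex sets
of the cycles of $D$. It is a \emph{hypertree} if there is an undirected tree on $V(D)$, called
a \emph{host tree}, in which the vertex set of every cycle of $D$ is connected.
\end{definition}

We call $v$ an \emph{anchor} of $u$ if $v$ is the only out-neighbour or the only in-neighbour
of $u$. A vertex with an anchor is \emph{thin}. A \emph{butterfly contraction} identifies a
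thin vertex $u$ with an anchor $v$ and discards loops and duplicate edges. We keep the name $v$
for the new vertex and say that $u$ is \emph{contracted into} $v$. Identifying vertices
preserves strong connectivity. A \emph{butterfly minor} of $D$ is a digraph obtained from $D$
by deleting vertices and edges and performing butterfly contractions. As is well known, it
makes no difference whether the deletions are required to come first.

A \emph{bicycle} is obtained from an undirected cycle of length at least three by replacing
each edge by a digon. The digraph $A_4$ consists of a cycle of length four together with a
digon on each of its two pairs of opposite vertices, see Figure~\ref{fig:A4}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,every node/.style={circle,draw,inner sep=2pt}]
\node (a) at (0,2.2) {$1$};
\node (b) at (2.2,2.2) {$2$};
\node (c) at (2.2,0) {$3$};
\node (d) at (0,0) {$4$};
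\draw[->] (a) to (b);
\draw[->] (b) to (c);
\draw[->] (c) to (d);
\draw[->] (d) to (a);
\draw[->] (a) to[bend left=12] (c);
\draw[->] (c) to[bend left=12] (a);
\draw[->] (b) to[bend left=12] (d);
\draw[->] (d) to[bend left=12] (b);
\end{tikzpicture}
\caption{A labelling of $A_4$.}
\label{fig:A4}
\end{figure}

\section{Digraphs of Directed Treewidth One}

Our goal is the following theorem.

\begin{theorem}[Wiederrecht~\cite{W}]\label{thm:main}
For a strongly connected digraph $D$ with at least two vertices, the following are equivalent:
\begin{enumerate}
\item $\dtw(D)=1$,
\item $\CH(D)$ is a hypertree, and
\item no butterfly minor of $D$ is a bicycle or $A_4$.
\end{enumerate}
\end{theorem}

We begin with the directed counterpart of the fact that a tree has two leaves. Call a digraph
\emph{thick} if it is strongly connected, has at least two vertices, and has at most one thin
vertex. In such a digraph, a vertex that is not thin has in-degree and out-degree at least two.

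\begin{theorem}\label{thm:thick}
Every thick digraph has a bicycle or $A_4$ as a butterfly minor.
\end{theorem}

\begin{proof}
Among the thick butterfly minors of the given digraph, let $D$ be one with as few edges as
possible. Since some vertex is not thin, $D$ has at least three vertices. Reversing all edges
respects thickness and butterfly minors, so we may argue by symmetry in Claims~1 and~2.

\claim{1} \emph{$D-v$ is strongly connected for every vertex $v$.}

Otherwise $D-v$ has two distinct strong components, one with no entering edge and one with no
leaving edge. One of the two contains no thin vertex of $D$. Let $K$ be its vertex set. By
symmetry we may assume that every edge of $D$ leaving $K$ has head $v$. The set
$L:=V(D)\setminus(K\cup\{v\})$ is non-empty. A path from $v$ to $L$ cannot enter $K$, so $D-K$
has a spanning arborescence $F$ with root $v$.

Delete all edges with head in $L$ that are not in $F$; none of them has an end in $K$. Now
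every vertex of $L$ has in-degree one, and we can contract these vertices into $v$, working
down $F$. The resulting butterfly minor $D'$ is $D$ with all of $L$ identified with $v$. It is
strongly connected and has fewer edges than $D$.

Let $u\in K$. The out-neighbours of $u$ are the same in $D'$ as in $D$. There are at least two
of them, so $|K|\geq2$, and hence $u$ has an in-neighbour in $K$. If $u$ has an in-neighbour
outside $K$ in $D$, then $v$ is a second in-neighbour in $D'$. If not, its in-neighbours are
unchanged. So only $v$ can be thin in $D'$, contrary to the choice of $D$.

\claim{2} \emph{$D-e$ is strongly connected for every edge $e$, and all in-degrees and
out-degrees in $D$ equal two.}

No vertex is thin, as deleting its anchor would contradict Claim~1. So if $e=(x,y)$, then $x$
has an out-neighbour other than $y$, and this vertex reaches $y$ in $D-x$. Hence $D-e$ is
strongly connected. If $x$ had out-degree at least three, then only $y$ could be thin in $D-e$,
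contrary to the choice of $D$. In-degrees are treated symmetrically.

\claim{3} \emph{The ends of a one-way edge have a common in-neighbour.}

Suppose that this fails for $(x,y)$, and let $z$ be the other out-neighbour of $x$. Delete
$(x,z)$ and contract $x$ into $y$. The result is strongly connected by Claim~2. Since $(y,x)$
is not an edge, $y$ keeps its two out-neighbours and inherits the two in-neighbours of $x$. Any
remaining vertex other than $y$ and $z$ keeps its in-neighbours. It also keeps its out-degree,
because it does not send edges to both $x$ and $y$. So only $z$ can be thin, contrary to the
choice of $D$.

\claim{4} \emph{If $(x,y)$ is a one-way edge, then there is a one-way edge $(w,x)$ such that
$w$ and $y$ are joined by a digon.}

Let $w$ be a common in-neighbour of $x$ and $y$. If $(x,w)$ were an edge, then by Claim~2 no
edge of $D-y$ would leave $\{w,x\}$. Claim~1 would give $V(D)=\{w,x,y\}$, and as $y$ has
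out-degree two, $(y,x)$ would be an edge. Hence $(w,x)$ is one-way. The in-neighbours of $y$
are $w$ and $x$, and neither is an in-neighbour of $w$. By Claim~3, the edge $(w,y)$ is not
one-way. This proves Claim~4.

\medskip
If $D$ has no one-way edge, then it arises from a connected $2$-regular graph by replacing
edges by digons, so it is a bicycle. Otherwise let $(x_1,x_0)$ be one-way. Three applications
of Claim~4 give vertices $x_2,x_3,x_4$ such that $(x_{i+2},x_{i+1})$ is one-way and $x_{i+2}$
and $x_i$ are joined by a digon, for $i=0,1,2$. The vertices $x_0$, $x_1$ and $x_4$ are
out-neighbours of $x_2$. We have $x_4\neq x_1$, since $x_2$ forms a digon with $x_4$ but not
with $x_1$. So $x_4=x_0$ by Claim~2. Now $x_0,\dots,x_3$ are pairwise adjacent and therefore
distinct. The cycle $(x_0,x_3,x_2,x_1,x_0)$ and the digons on $\{x_0,x_2\}$ and $\{x_1,x_3\}$
form $A_4$.
\end{proof}

Four short lemmas complete the proof. The first two deal with digraphs that contain a
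forbidden minor. A \emph{strong triangle} consists of three strongly connected vertex sets that
intersect pairwise but have no vertex in common.

\begin{lemma}\label{lem:lift}
A digraph with a bicycle or $A_4$ as a butterfly minor has a strong triangle.
\end{lemma}

\begin{proof}
In a bicycle with consecutive vertices $a,b,c$, take $\{a,b\}$, $\{b,c\}$ and the set of all
vertices other than $b$. In $A_4$, take $\{1,3\}$, $\{1,2,4\}$ and $\{2,3,4\}$. A strong
triangle of a subgraph is one of the whole digraph, so it remains to undo a contraction.

Let $D'$ arise from $D$ by contracting $u$ into $v$, where by symmetry $v$ is the only
out-neighbour of $u$. Every edge of $D'$ that is not in $D$ has the form $(a,v)$ for a path
$(a,u,v)$ of $D$. Let $A$ be a set of a strong triangle of $D'$. If $D'[A]$ contains no such
edge, then $A$ is strongly connected in $D$, and we keep it. Otherwise $v\in A$ and
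$A\cup\{u\}$ is strongly connected in $D$, and we replace $A$ by this set. As $u$ is added only
to sets containing $v$, the three sets still have no common vertex.
\end{proof}

\begin{lemma}\label{lem:obstruct}
If a strongly connected digraph $D$ has a strong triangle, then $\CH(D)$ is not a hypertree and
$\dtw(D)\geq2$.
\end{lemma}

\begin{proof}
If $A$ is strongly connected, then every edge of $D[A]$ lies on a cycle of $D[A]$, so $A$ is
connected in any host tree. Three pairwise intersecting subtrees of a tree have a common
vertex. Hence there is no host tree.

For every vertex $s$, choose a set $A(s)$ of the strong triangle with $s\notin A(s)$. These
sets intersect pairwise. So for every $S\subseteq V(D)$ with $|S|\leq2$ we can fix a vertex
$f(S)$ that lies in $A(s)$ for all $s\in S$. Note that $f(S)\notin S$.

Suppose that $(T,\beta,\gamma)$ has width at most one. Choose $t$ as far from the root as
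possible with $f(\Gamma(t))\in\beta(T_t)$; the root itself has this property. As
$\beta(t)\subseteq\Gamma(t)$, there is an edge $e=(t,c)$ of $T$ with
\[
f(\Gamma(t))\in\beta(T_c),\qquad\text{whereas}\qquad f(\Gamma(c))\notin\beta(T_c)
\]
by the choice of $t$. Thus $\gamma(e)$ meets every closed walk through these two vertices, and
in particular it is non-empty. Moreover $\Gamma(t)\neq\Gamma(c)$, so
$\gamma(e)\subseteq\Gamma(t)\cap\Gamma(c)$ consists of a single vertex $s$. But both vertices
lie in $A(s)$, which is strongly connected and avoids $s$. This is a contradiction.
\end{proof}

We turn to digraphs without a forbidden minor. An arborescence $T$ with $V(T)=V(D)$
\emph{guards} $D$ if the following holds for every edge $(p,t)$ of $T$: each walk of $D$ that
starts and ends in $V(T_t)$ and has a vertex outside $V(T_t)$ contains $p$.

\begin{lemma}\label{lem:tree}
A strongly connected digraph $D$ with no bicycle and no $A_4$ as a butterfly minor is guarded
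by some arborescence.
\end{lemma}

\begin{proof}
We use induction on $|V(D)|$, the case of one vertex being trivial. By Theorem~\ref{thm:thick}
there is a thin vertex $u$, say with anchor $v$. Every walk that both enters and leaves $u$
contains $v$. Let $D'$ be obtained by contracting $u$ into $v$. By induction some arborescence
$T'$ guards $D'$. Let $T$ arise from $T'$ by adding $u$ as a child of $v$. The new edge $(v,u)$
satisfies the condition by what we just observed.

Let $(p,t)$ be any other edge of $T$ and put $X:=V(T_t)$. Then $X$ contains both or neither of
$u$ and $v$. Let $W$ be a walk of $D$ that starts and ends in $X$ and has a vertex outside $X$.
Replacing $u$ by $v$ and suppressing immediate repetitions turns $W$ into a walk of $D'$. This
walk starts and ends in $V(T'_t)$ and has a vertex outside this set, so it contains $p$. Hence
either $W$ contains $p$, or $p=v$ and $W$ contains $u$. In the second case $u\notin X$, because
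$p\notin X$. So $W$ both enters and leaves $u$, and again it contains $v=p$.
\end{proof}

\begin{lemma}\label{lem:both}
If an arborescence $T$ guards $D$, then $\dtw(D)\leq1$ and $\CH(D)$ is a hypertree.
\end{lemma}

\begin{proof}
Setting $\beta(t):=\{t\}$ and $\gamma((p,t)):=\{p\}$ gives a directed tree decomposition in
which $\Gamma(t)$ consists of $t$ and its parent, if it has one.

Let $C$ be a cycle of $D$, and let $t$ be the root of a component of $T[V(C)]$. Then
$V(C)\subseteq V(T_t)$. This is clear if $t$ is the root of $T$, and otherwise it holds because
$C$ is a walk from $t$ to $t$ that avoids the parent of $t$. The roots of two different
components would therefore be descendants of each other. So $T[V(C)]$ has only one component,
and the tree underlying $T$ is a host tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If iii) fails, then i) and ii) fail by Lemmas~\ref{lem:lift} and~\ref{lem:obstruct}. If iii)
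holds, then Lemmas~\ref{lem:tree} and~\ref{lem:both} give ii) and $\dtw(D)\leq1$. Finally,
$\dtw(D)\neq0$. Indeed, a decomposition of width zero has $\Gamma(t)=\beta(t)$ of size one for
all $t$. Its tree then has an edge, whose guard lies in two disjoint bags and so is empty. This
is impossible when $D$ is strongly connected.
\end{proof}

\section{Concluding Remarks}

We close with three observations about the proof.
\begin{itemize}
\item Two further conditions are equivalent to those of Theorem~\ref{thm:main}. One is that $D$
has no strong triangle, by Lemmas~\ref{lem:lift} and~\ref{lem:obstruct}. The other is that
butterfly contractions alone reduce $D$ to a single vertex. Under iii), every maximal sequence
of contractions does so by Theorem~\ref{thm:thick}. Conversely, one such sequence is all that
the induction in Lemma~\ref{lem:tree} uses.

\item Several definitions of directed treewidth are in use, see~\cite{KHK}. The decomposition
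in Lemma~\ref{lem:both} meets the stricter requirement of~\cite{JRST} that $\gamma((p,t))$ be
disjoint from $\beta(T_t)$. Lemma~\ref{lem:obstruct} remains valid if bags may be empty and
guards need only meet closed walks. So these variants agree on which strongly connected
digraphs have width at most one.

\item The proof that ii) implies i) in the arXiv version of~\cite{W} roots an arbitrary host
tree and checks the guards against cycles only. This does not suffice for walks. For the cycle
$(1,2,3,4,1)$, the path $1,3,2,4$ is a host tree. If it is rooted at $1$, then the walk
$(4,1,2)$ leaves the subtree $\{2,4\}$ and returns to it without meeting the parent $3$.
Lemma~\ref{lem:tree} avoids this by constructing a suitable host tree.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Adler}
I.~Adler.
Directed tree-width examples.
\emph{J. Combin. Theory Ser. B} 97 (2007), 718--725.

\bibitem{ES}
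W.~Evans and M.~A.~Safari.
Directed one-trees.
In \emph{EuroComb 2005}, DMTCS Proceedings AE (2005), 67--72.

\bibitem{HKPRSW}
M.~Hatzel, S.~Kreutzer, E.~Protopapas, F.~Reich, G.~Stamoulis and S.~Wiederrecht.
Generating strongly $2$-connected digraphs.
arXiv:2411.09791, 2024.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D.~Seymour and R.~Thomas.
Directed tree-width.
\emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.

\bibitem{KHK}
G.~Kim, M.~Hatzel and S.~Kreutzer.
Directed treewidth is closed under taking butterfly minors.
arXiv:2503.23977, 2025.

\bibitem{McC}
W.~McCuaig.
Brace generation.
\emph{J. Graph Theory} 38 (2001), 124--169.

\bibitem{W}
S.~Wiederrecht.
A note on directed treewidth.
arXiv:1910.01826, 2019.
See also: Digraphs of directed treewidth one, \emph{Discrete Math.} 343 (2020), 112124.
Our comparisons refer to the arXiv version.

\end{thebibliography}

\end{document}
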